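\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hinf}{\mathcal{H}^\infty}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On polynomially bounded Ritt operators]{On polynomially bounded
Ritt operators: an elementary counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lancien and Le Merdy proved that a polynomially bounded Ritt operator on a
Banach space may fail to have a bounded $\Hinf$ functional calculus on every
Stolz domain. We give a short, self-contained proof of this theorem. The
operator is multiplication by $t$ on the sum of the disc algebra and a
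weighted $L^1$-space on $(0,1)$. The argument reduces to a product formula
and an application of Cauchy's theorem on a triangle.
\end{abstract}

\maketitle

\section{Introduction}

For a Ritt operator $T$, one may try to control $\norm{P(T)}$ by the supremum
of the polynomial $P$ either on the unit disc or on a Stolz domain. Le Merdy
\cite{LM} showed that the two properties are equivalent on Hilbert spaces, and
Lancien and Le Merdy \cite{LLM} showed that they differ on general Banach
spaces. The aim of this note is to prove the latter result by elementary means.

We first fix the terminology. Banach spaces are complex, $D(a,r)$ is the open
disc with centre $a$ and radius $r$, and $\D=D(0,1)$. A bounded operator
$T\colon X\to X$ is a \emph{Ritt operator} if $\sigma(T)\subset\overline{\D}$
and its resolvent $R(\lambda,T)=(\lambda-T)^{-1}$ satisfies
\begin{equation}\label{Ritt}
\sup_{|\lambda|>1}\,\norm{(\lambda-1)R(\lambda,T)}<\infty .
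\end{equation}
For $0<\gamma<\frac{\pi}{2}$, the \emph{Stolz domain} $B_\gamma$ is the
interior of the convex hull of $\{1\}\cup D(0,\sin\gamma)$. All we need to
know about it is that
\begin{equation}\label{Stolz}
|z|<1\quad\text{and}\quad |\Arg(1-z)|<\gamma,\qquad z\in B_\gamma .
\end{equation}
The operator $T$ has a \emph{bounded $\Hinf(B_\gamma)$ functional calculus}
if, for some constant $K$ and all polynomials $P$,
\begin{equation}\label{bfc}
\norm{P(T)}\leq K\sup_{z\in B_\gamma}|P(z)|.
\end{equation}
It is \emph{polynomially bounded} if this holds with $\D$ in place of
$B_\gamma$. Theorem 3.2 of \cite{LLM} provides a polynomially bounded Ritt
operator for which \eqref{bfc} fails for every $\gamma<\frac{\pi}{2}$.

The proof in \cite{LLM} starts from Kalton's sectorial operator \cite{K},
whose $\Hinf$ functional calculus angle exceeds its sectoriality angle. It
quotes the hardest part of \cite{K}, the computation of the norms of the
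imaginary powers. It then reaches the critical angle by an extension of the
Crouzeix--Delyon theorem on numerical ranges in a strip \cite{CD}, restricts
to an invariant subspace, takes a Cayley transform, and concludes with the
transfer result \cite[Prop.~4.1]{LM} between Ritt and sectorial operators.
Kalton, Lorist and Weis \cite[Chapter~6]{KLW} later obtained a gap between the
two angles on closed subspaces of $L^p$, using their theory of generalized
square function spaces.

None of these results is used here. We keep two ideas from \cite{K} and
\cite{LLM}: to take a multiplication operator on a space designed for the
purpose, and to detect the failure of \eqref{bfc} on imaginary powers. The
simplification comes from the choice of the space, namely
$$
X=A(\D)+(1-t)L^1(0,1),
$$
where $A(\D)$ is the disc algebra. Each summand is a module over $A(\D)$, so
multiplication by $t$ is polynomially bounded. The second summand absorbs the
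functions $nt^{n-1}(1-t)$, each of which lives at the single scale
$1-t\approx\frac1n$, and this accounts for the Ritt property. It cannot absorb
$(1-t)^{is}$, which oscillates at all scales, and this is why \eqref{bfc}
fails. Section 2 contains an upper and a lower estimate in $X$. They are
combined in Section 3 to prove the result (Theorem \ref{main}).

\section{A sum of two function spaces}

Let $A(\D)$ be the algebra of continuous functions on $\overline{\D}$ which
are holomorphic on $\D$, with the norm $\norm{f}_\infty=\sup_{\D}|f|$.
Polynomials are dense in $A(\D)$. We let $X$ be the space of all
$x\in L^1(0,1)$ which can be written, almost everywhere on $(0,1)$, as
\begin{equation}\label{dec}
x(t)=f(t)+(1-t)g(t),\qquad f\in A(\D),\quad g\in L^1(0,1),
\end{equation}
and we give it the usual norm of a sum,
$$
\norm{x}_X=\inf\bigl\{\norm{f}_\infty+\norm{g}_1\, :\,
(f,g)\text{ satisfies \eqref{dec}}\bigr\}.
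$$
This is a Banach space, since it is the quotient of $A(\D)\oplus_1L^1(0,1)$ by
the kernel of the contraction $(f,g)\mapsto f+(1-t)g$ into $L^1(0,1)$. We
identify any $f\in A(\D)$ with its restriction to $(0,1)$, so that $f\in X$
and $\norm{f}_X\leq\norm{f}_\infty$.

\begin{Lem}\label{upper}
Let $m\in X$ be a bounded function. For any $x\in X$, we have $mx\in X$ and
$$
\norm{mx}_X\leq\max\Bigl\{\norm{m}_X,\ \sup_{(0,1)}|m|\Bigr\}\,\norm{x}_X .
$$
\end{Lem}

\begin{proof}
Write $m=\varphi+(1-t)\psi$ and $x=f+(1-t)g$ as in \eqref{dec}. Then
$$
mx=\varphi f+(1-t)(\psi f+mg),
$$
hence $mx\in X$ and
$$
\norm{mx}_X\leq\bigl(\norm{\varphi}_\infty+\norm{\psi}_1\bigr)\norm{f}_\infty
+\Bigl(\sup_{(0,1)}|m|\Bigr)\norm{g}_1 .
$$
It remains to take the infimum over both decompositions.
\end{proof}

We now come to the lower estimate. Complex powers are defined by the principal
branch, so that
\begin{equation}\label{mod}
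|u^{\alpha+i\beta}|=|u|^{\alpha}e^{-\beta\Arg u},
\qquad \alpha,\beta\in\mathbb{R},\quad \operatorname{Re}u>0 .
\end{equation}
In particular, $z\mapsto(1-z)^{\alpha+i\beta}$, with the value $0$ at $z=1$,
belongs to $A(\D)$ when $\alpha>0$. The next proof uses the classical device
of rotating the path of a Mellin integral.

\begin{Lem}\label{lower}
Let $0<\theta<\frac{\pi}{2}$ and $s>0$. Set $\varepsilon=e^{-\theta s}$ and
$h(z)=(1-z)^{\varepsilon+is}$. Then
$$
\norm{h}_X\geq\frac{e^{\theta s}}{2(1+\tan\theta)}\,.
$$
\end{Lem}

\begin{proof}
Take any decomposition \eqref{dec} of $h$. In the variable $u=1-t$, it reads
$u^{\varepsilon+is}=f(1-u)+u\,g(1-u)$. Multiplying by
$w(u)=u^{\varepsilon-1-is}$ and integrating over $(0,1)$, we obtain
\begin{equation}\label{pair}
\frac{1}{2\varepsilon}=\int_0^1f(1-u)\,w(u)\,du
+\int_0^1g(1-u)\,u^{\varepsilon-is}\,du .
\end{equation}
The second integral has modulus at most $\norm{g}_1$.

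To estimate the first one, let $a=e^{-i\theta}\cos\theta$. The triangle with
vertices $0,a,1$ has a right angle at $a$, and $|1-a|=\sin\theta$. Apart from
the vertex $0$, it therefore lies in $D(1,1)$, where $f(1-u)w(u)$ is
holomorphic. By Cauchy's theorem, we may replace the path $[0,1]$ by $[0,a]$
followed by $[a,1]$. (Cut off the vertex $0$ by an arc of the circle $|u|=r$.
This arc contributes at most $\theta r^{\varepsilon}\norm{f}_\infty$, which
tends to $0$ with $r$.)

By \eqref{mod}, $|w(u)|=|u|^{\varepsilon-1}e^{s\Arg u}$. On the first segment
$\Arg u=-\theta$, hence
$$
\int_{[0,a]}|w(u)|\,|du|\leq e^{-\theta s}\int_0^1r^{\varepsilon-1}\,dr
=\frac{e^{-\theta s}}{\varepsilon}=1 .
$$
On the second segment $\Arg u\leq0$ and $\cos\theta\leq|u|\leq1$, hence
$$
\int_{[a,1]}|w(u)|\,|du|\leq\frac{|1-a|}{\cos\theta}=\tan\theta .
$$
Thus \eqref{pair} gives
$\frac12e^{\theta s}\leq(1+\tan\theta)\norm{f}_\infty+\norm{g}_1$, and the
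result follows by taking the infimum over $(f,g)$.
\end{proof}

\section{Main result}

According to Lemma \ref{upper}, we may define a bounded operator
$T\colon X\to X$ by
$$
(Tx)(t)=t\,x(t).
$$
We first record its upper bounds, in a form slightly stronger than needed.

\begin{Prop}\label{bounds}
We have $\norm{P(T)}\leq\norm{P}_\infty$ for every polynomial $P$. Moreover
$\sigma(T)\subset[0,1]$ and
$$
\norm{R(\lambda,T)}\leq\frac{7}{\dist(\lambda,[0,1])}\,,
\qquad\lambda\in\C\setminus[0,1].
$$
\end{Prop}

\begin{proof}
The first assertion follows from Lemma \ref{upper} with $m=P$.

Let $\lambda\notin[0,1]$. Set $d=\dist(\lambda,[0,1])$, $\delta=|\lambda-1|$
and $\mu=1+\delta$, and note that $d\leq\delta$. Consider the function
$$
m(t)=\frac{\lambda-1}{\lambda-t}
=\frac{\mu-1}{\mu-t}+(1-t)\,\frac{\lambda-\mu}{(\lambda-t)(\mu-t)}\,,
$$
which is bounded by $\delta/d$ on $(0,1)$. The first term on the right has
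norm $1$ in $A(\D)$. Since $|\lambda-\mu|\leq2\delta$, we have
$$
\frac{\mu-t}{|\lambda-t|}\leq1+\frac{2\delta}{d}\leq\frac{3\delta}{d}\,,
\qquad 0<t<1,
$$
and therefore
$$
\norm{m}_X\leq1+\frac{6\delta^2}{d}\int_0^1\frac{dt}{(\mu-t)^2}
\leq1+\frac{6\delta}{d}\leq\frac{7\delta}{d}\,.
$$
By Lemma \ref{upper}, multiplication by $(\lambda-t)^{-1}=m(t)/(\lambda-1)$ is
an operator on $X$ of norm at most $7/d$. This operator is the inverse of
$\lambda-T$.
\end{proof}

\begin{Thm}[Lancien--Le Merdy]\label{main}
On some Banach space, there is a polynomially bounded Ritt operator which, for
every $\gamma\in\bigl(0,\frac{\pi}{2}\bigr)$, fails to have a bounded
$\Hinf(B_\gamma)$ functional calculus.
\end{Thm}

\begin{proof}
Let $T\colon X\to X$ be as above. It is polynomially bounded by Proposition
\ref{bounds}. If $|\lambda|>1$ and $t\in[0,1]$, then $1-t\leq|\lambda-t|$,
hence $|\lambda-1|\leq2|\lambda-t|$. The same proposition thus shows that $T$
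is a Ritt operator, the supremum in \eqref{Ritt} being at most $14$.

Suppose that \eqref{bfc} holds for some $\gamma<\frac{\pi}{2}$. Applying
$P(T)$ to the constant function $1$, whose norm in $X$ is at most $1$, we see
that
\begin{equation}\label{false}
\norm{h}_X\leq K\sup_{z\in B_\gamma}|h(z)|
\end{equation}
whenever $h$ is a polynomial. Both sides are continuous on $A(\D)$, so
\eqref{false} holds for all $h\in A(\D)$.

Fix $\theta\in\bigl(\gamma,\frac{\pi}{2}\bigr)$, let $s>0$, and let $h$ be the
function of Lemma \ref{lower}. By \eqref{Stolz} and \eqref{mod}, we have
$|h|\leq2e^{\gamma s}$ on $B_\gamma$. Hence that lemma and \eqref{false} yield
$$
e^{\theta s}\leq4K(1+\tan\theta)\,e^{\gamma s},\qquad s>0 .
$$
Since $\theta>\gamma$, this is impossible for large $s$.
\end{proof}

\begin{remark}
By \cite{Ly,NZ}, an operator $T$ is a Ritt operator if and only if
$\sup_n\norm{T^n}<\infty$ and $\sup_n n\norm{T^n-T^{n-1}}<\infty$. If one uses
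this characterization, the resolvent estimate in Proposition \ref{bounds} can
be skipped. Indeed $m(t)=(1-t)t^{n-1}$ is bounded by $\frac1n$ on $(0,1)$ and
$\norm{m}_X\leq\int_0^1t^{n-1}\,dt=\frac1n$, so Lemma \ref{upper} gives
$$
\norm{T^n}\leq1\qquad\text{and}\qquad n\norm{T^n-T^{n-1}}\leq1,\qquad n\geq1 .
$$
\end{remark}

\end{document}
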